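\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Vp}{{\mathfrak n^+}}
\newcommand{\Vm}{{\mathfrak n^-}}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\iCR}{\bar D}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
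\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\title[Nearly holomorphic sections: short proofs]
{Short proofs of Schwarz's theorems\\ on nearly holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sE=U\times_KE$ be an irreducible homogeneous vector bundle on a compact
Hermitian symmetric space $U/K$. Schwarz proved that its nearly holomorphic
sections are dense and that, if $\sE$ has a non-zero holomorphic section, the
$U$-types in $L^2(U/K,\sE)$ correspond to the $K$-types in $E\otimes S\Vp$. We
give short proofs of both results. The first follows from the eigenvalues of one
central element of $\mf k_\CC$. For the second, we extend sections holomorphically to the
complexification of $U$, restrict them to $\exp\Vm$, and write down the inverse map.
\end{abstract}

\maketitle

\section*{Introduction}

On a Kähler manifold $X$, the metric turns the Dolbeault operator of a holomorphic
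vector bundle $\sE$ into an operator $\iCR$ with values in $\sE\otimes T^{(1,0)}$,
which can be iterated. A smooth section killed by some power of $\iCR$ is called
\emph{nearly holomorphic}. The notion goes back to Shimura \cite{Sh86}; for the
operators $\iCR^m$ see also \cite{EP96}. We write $\sN(X,\sE)$ for the space of
these sections and $\sO(X,\sE)$ for the subspace of holomorphic ones.

In \cite{S1}, Schwarz proved two main theorems about compact Hermitian symmetric
spaces $X=U/K$. The purpose of this note is to simplify their proofs. The first is
the following density theorem. In \cite{S1} it is stated for irreducible $\sE$ with
$\sN(X,\sE)\neq\{0\}$, and the last assumption is removed in \cite{S2}.

\begin{theoremAlpha}[see Theorem~\ref{thm:density}]\label{thm:A}
Let $X=U/K$ be a Hermitian symmetric space of compact type and $\sE$ a
$U$-homogeneous holomorphic vector bundle. The nearly holomorphic sections of $\sE$
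are exactly the $U$-finite vectors in $L^2(X,\sE)$, and they are uniformly dense in
$C(X,\sE)$.
\end{theoremAlpha}

The second theorem describes the decomposition of $L^2(X,\sE)$. Let
$\mf u_\CC=\Vp\oplus\mf k_\CC\oplus\Vm$ be the usual grading, let $\Lambda$ be the set
of dominant integral weights of $U$, and let $V_\lambda$ be the irreducible
$U$-module of highest weight $\lambda$. A superscript $\Vp$ denotes $\Vp$-invariants,
and $S\Vp$ is the symmetric algebra.

\begin{theoremAlpha}[see Theorem~\ref{thm:types}]\label{thm:B}
Let $X=U/K$ be as above and let $\sE=U\times_KE$ be irreducible. For each
$\lambda\in\Lambda$ there is an explicit injective linear map
\[
 \Hom_U(V_\lambda,L^2(X,\sE))\longrightarrow
 \Hom_K(V_\lambda^{\Vp},E\otimes S\Vp).
\]
If $\sO(X,\sE)\neq\{0\}$, all these maps are bijective, and every $K$-type of
$E\otimes S\Vp$ is isomorphic to some $V_\lambda^{\Vp}$. Thus the $U$-types of
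$L^2(X,\sE)$ correspond bijectively, with multiplicities, to the $K$-types of
$E\otimes S\Vp$.
\end{theoremAlpha}

Both proofs use the element $Z\in\mf k_\CC$ that defines the grading. For
Theorem~\ref{thm:A}, each application of $\iCR$ raises the eigenvalues of $Z$ on the
fiber by one. A finite-dimensional representation of $U$ has only finitely many
$Z$-eigenvalues, so a high power of $\iCR$ kills it.

For Theorem~\ref{thm:B}, we regard a $U$-finite section as a holomorphic function $f$
on the complexification $G$ of $U$. If $f$ is $\Vp$-invariant, it is determined by
the polynomial $y\mapsto f(\exp y)$ on $\Vm$. Holomorphic sections yield the
constant polynomials, and the $\Vm$-component of $\Ad_gZ$ yields the linear ones.
Their products yield all polynomials.

\subsection*{Further remarks}
The proof of Theorem~\ref{thm:A} in \cite{S1} combines the Stone--Weierstrass theorem
with a computation in Jordan pairs. Schwarz later found a more direct proof, valid
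on all flag manifolds \cite{S3}. It derives an explicit formula for $\iCR^m$ in terms
of derivatives along root vectors and evaluates it at the base point. We keep the
evaluation at the base point, but need no formula for $\iCR^m$, nor even for $\iCR$.

In \cite{S1}, Theorem~\ref{thm:B} is deduced from Theorem~\ref{thm:A}, the local
expansion of nearly holomorphic sections, an explicit Kähler potential, and a Jordan
theoretic description of the nearly holomorphic functions. The extension in
\cite{S2} builds on this proof. The cohomological approach of \cite{S3} requires a
vanishing theorem, which for symmetric spaces is obtained there from \cite{S1}. Our
proof uses none of these tools. It does retain three ideas from \cite{S1}: passing to
$\Vp$-invariants, using the components of $\Ad_uZ$, and multiplying holomorphic
sections by polynomials in them. The saving comes from reading these functions on
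$\exp\Vm\subseteq G$ instead of in a chart of $X$. All identities that we need then
follow at once from the grading.

For functions, the passage to $\exp\Vm$ is due to Esposito and Maffei \cite{EM08}.
They determine the parabolic subgroups, with Levi factor $L$ and opposite unipotent
radicals $N^\pm$, for which $\CC[G/L]^{N^+}$ and $\CC[N^-]$ are isomorphic, and they
relate this to Schmid's theorem \cite{Sc69}. The case of the trivial line bundle in
Proposition~\ref{prop:restriction} should be credited to them.

\subsection*{Organisation}
Section~\ref{sec:CR} contains the definitions. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:density} and Theorem~\ref{thm:B} in Section~\ref{sec:harmonic}.
Section~\ref{sec:local} is not needed for either proof. It checks that the map in
Theorem~\ref{thm:B} is the very map constructed in \cite{S1}. No result of
\cite{EM08,S1,S2,S3} is used in the proofs.

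\section{Cauchy--Riemann operators}\label{sec:CR}

Let $\sE$ be a holomorphic vector bundle on a Kähler manifold $(X,h)$, and let
$\eta:(T^{(0,1)})^*\to T^{(1,0)}$ be the isomorphism defined by $h$. Put
\[
 \iCR:=(\mathrm{id}\otimes\eta)\circ\bar\partial:
 C^\infty(X,\sE)\to C^\infty(X,\sE\otimes T^{(1,0)}).
\]
The target bundle is again holomorphic, so we may form the iterates $\iCR^m$, with
values in $\sE\otimes(T^{(1,0)})^{\otimes m}$. By definition,
$\sN(X,\sE)=\bigcup_{m\geq1}\ker\iCR^m$.

Suppose a group acts on $X$ by holomorphic isometries and compatibly on $\sE$ by
holomorphic bundle maps. Then it commutes with $\bar\partial$ and with $\eta$, so
\emph{every $\iCR^m$ is equivariant}. The only other property we need is the
following, also observed in \cite{S1}.

\begin{lemma}\label{lem:finite}
If $X$ is compact, then $\ker\iCR^m$ is finite dimensional.
\end{lemma}

\begin{proof}
The kernel of each factor $\iCR$ is the space of holomorphic sections of a vector
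bundle on a compact complex manifold, and so is finite dimensional \cite{CS53}. A
composite of linear maps with finite-dimensional kernels has finite-dimensional
kernel.
\end{proof}

\section{Density on compact Hermitian symmetric spaces}\label{sec:density}

From now on, $X=U/K$ is a Hermitian symmetric space of compact type with a
$U$-invariant Kähler metric. Here $U$ is compact, semisimple and simply connected,
and $K$ is connected. Let $G$ be the complexification of $U$, and put
$\mf l=\mf k_\CC$. There is an element $Z$ in the center of $\mf l$ such that
\[
 \mf g=\Vp\oplus\mf l\oplus\Vm
\]
is the decomposition into eigenspaces of $\ad Z$ for the eigenvalues $1,0,-1$. In
particular, $\Vp$ and $\Vm$ are abelian. Let $L$ and $N^\pm$ be the connected
subgroups of $G$ with Lie algebras $\mf l$ and $\mf n^\pm$. Then $X=G/P$ with
$P=N^-L$, and $T^{(1,0)}=U\times_K\Vp$. For all this see \cite[Ch.~VIII]{He01}.

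Let $\sR$ be the algebra of matrix coefficients of finite-dimensional holomorphic
representations of $G$. We use the Peter--Weyl theorem and the unitary trick in the
following form, see \cite[Ch.~III]{BtD85}.

\begin{itemize}
\item[(PW)] Finite-dimensional representations of $U$ extend uniquely to
holomorphic representations of $G$. Restriction to $U$ maps $\sR$ bijectively onto
the space of vectors in $L^2(U)$ that are finite under left translation. This space
is uniformly dense in $C(U)$.
\end{itemize}

Let $\sE=U\times_KE$ be a holomorphic vector bundle on which $U$ acts by holomorphic
bundle maps, and let $\rho$ be the representation of $K$ on $E$. Fix a $K$-invariant
inner product on $E$. Sections are maps $f:U\to E$ with $f(uk)=\rho(k)^{-1}f(u)$,
and $U$ acts by $(u.f)(u')=f(u^{-1}u')$. Let $\sF$ be the space of $U$-finite
vectors in $L^2(X,\sE)$. By (PW), its elements are smooth.

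\begin{theorem}\label{thm:density}
We have $\sN(X,\sE)=\sF$, and this space is uniformly dense in $C(X,\sE)$.
\end{theorem}

\begin{proof}
Let $V\subseteq\sF$ be a finite-dimensional $U$-invariant subspace. Since $\iCR^m$
is equivariant, the map
\[
 A_m:V\to E\otimes(\Vp)^{\otimes m},\qquad f\mapsto(\iCR^mf)(1),
\]
commutes with $K$, and hence with $Z$. The eigenvalues of $Z$ on the target are its
eigenvalues on $E$, increased by $m$. For large $m$, none of them is an eigenvalue of
$Z$ on $V$, and therefore $A_m=0$. Then $(\iCR^mf)(u)=A_m(u^{-1}.f)=0$ for all
$f\in V$ and $u\in U$. Thus $\sF\subseteq\sN(X,\sE)$. Conversely, $\ker\iCR^m$ is
$U$-invariant and finite dimensional by Lemma~\ref{lem:finite}, so it lies in $\sF$.

Density is the usual consequence of (PW). Approximate $f\in C(X,\sE)$ uniformly on
$U$ by $F\in\sR\otimes E$, and replace $F$ by $u\mapsto\int_K\rho(k)F(uk)\,dk$. This
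averaging produces an element of $\sF$, fixes $f$, and does not increase the
supremum norm.
\end{proof}

\begin{remark}
The proof applies to every flag manifold $U/K$ with an invariant Kähler metric. It
suffices to take $Z$ in the center of $\mf k_\CC$ with all eigenvalues on the
holomorphic tangent space at least $1$. This recovers \cite[Theorem~A]{S3}.
\end{remark}

\section{Decomposition of the square integrable sections}\label{sec:harmonic}

\subsection{Preliminaries}
Now let $\sE$ be \emph{irreducible}. As in \cite{S1}, this means that
$\sE=G\times_PE$ for an irreducible holomorphic representation $\rho$ of $P$. Since
$\Vm$ lowers the eigenvalues of $Z$, the $P$-submodule $E^{\Vm}$ is non-zero, and so
equals $E$. Hence $N^-$ acts trivially on $E$, and $E$ is irreducible under $K$.

By (PW), each $f\in\sF$ extends uniquely to an element of $\sR\otimes E$, which we
also call $f$. The relation $f(uk)=\rho(k)^{-1}f(u)$ extends by holomorphy from
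$U\times K$ to $G\times L$. Therefore
\begin{equation}\label{eq:F}
 \sF=\{f\in\sR\otimes E\mid f(gl)=\rho(l)^{-1}f(g)
 \text{ for all }g\in G,\ l\in L\}.
\end{equation}
The holomorphic extension of the $U$-action on $\sF$ is left translation by $G$. So
$\sF^{\Vp}$ consists of the left $N^+$-invariant maps in \eqref{eq:F}.

Holomorphic sections are holomorphic maps $s:G\to E$ with $s(gp)=\rho(p)^{-1}s(g)$
for $p\in P$. They form a finite-dimensional $U$-module, so they belong to
\eqref{eq:F}.

Choose a Cartan subalgebra in $\mf l$ and positive roots that include the roots of
$\Vp$. We use the following part of the theorem of the highest weight, see
\cite[V.\S7]{Kna02}.

\begin{itemize}
\item[(HW)] For $\lambda\in\Lambda$, the $K$-module $V_\lambda^{\Vp}$ is irreducible
with highest weight $\lambda$. In particular, these modules are non-zero and
pairwise inequivalent.
\end{itemize}

Finally, let $\sP(\Vm,E)$ be the space of $E$-valued complex polynomials on $\Vm$,
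with the action $(k.p)(y)=\rho(k)p(\Ad_k^{-1}y)$. The Killing form $\kappa$ puts
$\Vp$ and $\Vm$ in duality, so $\sP(\Vm,E)\cong E\otimes S\Vp$ as $K$-modules.

\subsection{Main result}

\begin{proposition}\label{prop:restriction}
The formula $(Rf)(y):=f(\exp y)$ defines an injective $K$-equivariant map
\[
 R:\sF^{\Vp}\to\sP(\Vm,E).
\]
If $\sO(X,\sE)\neq\{0\}$, then $R$ is bijective.
\end{proposition}

\begin{proof}
The algebra $\Vm$ acts nilpotently on each finite-dimensional $G$-module, so $Rf$ is
a polynomial. For $f\in\sF^{\Vp}$ we have
\begin{equation}\label{eq:cell}
 f(\exp(z)\exp(y)\,l)=\rho(l)^{-1}(Rf)(y)
 \qquad(z\in\Vp,\ y\in\Vm,\ l\in L).
\end{equation}
Applied to $k^{-1}\exp(y)=\exp(\Ad_k^{-1}y)\,k^{-1}$, this shows that $R$ is
$K$-equivariant. The products in \eqref{eq:cell} fill a neighborhood of $1$ in $G$,
and $f$ is holomorphic. So $Rf=0$ implies $f=0$.

Suppose that $\sO(X,\sE)\neq\{0\}$. Then $\sO(X,\sE)^{\Vp}\neq\{0\}$ by (HW).
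Holomorphic sections are right $N^-$-invariant, so $R$ maps $\sO(X,\sE)^{\Vp}$ onto
a non-zero $K$-submodule of the constants $E$. Since $E$ is irreducible, for every
$e\in E$ there is $s_e\in\sF^{\Vp}$ with $Rs_e=e$.

Let $\pr:\mf g\to\Vm$ be the projection along $\Vp\oplus\mf l$, and define
\[
 Q:G\to\Vm,\qquad Q(g):=\pr(\Ad_gZ).
\]
The components of $Q$ are matrix coefficients of the adjoint representation. For
$g\in G$ and $z,y,l$ as above,
\begin{equation}\label{eq:Q}
 Q(gl)=Q(g),\qquad Q(\exp(z)g)=Q(g),\qquad Q(\exp y)=y.
\end{equation}
The first identity holds because $L$ fixes $Z$, the second because
$[\Vp,\mf g]\subseteq\Vp\oplus\mf l$, and the third because $[y,Z]=y$ gives
$\Ad_{\exp y}Z=Z+y$. Hence, for every scalar polynomial $p$ on $\Vm$, the map
\[
 f(g):=p(Q(g))\,s_e(g)
\]
lies in $\sF^{\Vp}$ and satisfies $(Rf)(y)=p(y)\,e$. These polynomials span
$\sP(\Vm,E)$.
\end{proof}

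\begin{theorem}\label{thm:types}
For each $\lambda\in\Lambda$, the linear map
\[
 \varphi_\lambda:\Hom_U(V_\lambda,L^2(X,\sE))\to
 \Hom_K(V_\lambda^{\Vp},\sP(\Vm,E)),\quad
 T\mapsto R\circ T|_{V_\lambda^{\Vp}},
\]
is injective. If $\sO(X,\sE)\neq\{0\}$, then it is bijective, and every $K$-type of
$\sP(\Vm,E)$ is isomorphic to $V_\mu^{\Vp}$ for some $\mu\in\Lambda$.
\end{theorem}

\begin{proof}
Put $M_\mu=\Hom_U(V_\mu,L^2(X,\sE))$. The maps $v\otimes T\mapsto Tv$ give the
isotypic decomposition $\sF\cong\bigoplus_{\mu\in\Lambda}V_\mu\otimes M_\mu$. Taking
invariants, we get
\[
 \sF^{\Vp}\cong\bigoplus_{\mu\in\Lambda}V_\mu^{\Vp}\otimes M_\mu .
\]
By (HW), this is the isotypic decomposition of the $K$-module $\sF^{\Vp}$. So every
$K$-type of $\sF^{\Vp}$ is some $V_\mu^{\Vp}$, and by Schur's lemma
$T\mapsto T|_{V_\lambda^{\Vp}}$ is a bijection from $M_\lambda$ onto
$\Hom_K(V_\lambda^{\Vp},\sF^{\Vp})$. Now apply Proposition~\ref{prop:restriction}.
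\end{proof}

This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{remark}
On the Riemann sphere, take
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\CC)$,
with $N^-$ lower triangular, and $\rho(\operatorname{diag}(t,t^{-1}))=t^k$. Then
$Q(g)=cd$. The space $\sF^{\Vp}$ is spanned by the monomials $c^jd^{j+k}$ with
$j\geq\max(0,-k)$, and $R$ sends them to $y^j$. So $R$ is onto exactly when $k\geq0$,
that is, when there is a non-zero holomorphic section, for example $d^k$.
\end{remark}

\section{Comparison with the local picture}\label{sec:local}

In \cite[\S3]{S1}, the map $\varphi_\lambda$ is defined with a map $\iota_\sN$ in
place of $R$. We recall its definition and show that the two agree on $\sF^{\Vp}$.

Embed $\Vp$ in $X$ by $z\mapsto\exp(z)P$. The \emph{local picture} of a section $f$ is
\[
 f_\loc(z):=\rho(b)f(u),\qquad\text{where }u=\exp(z)\,b,\quad u\in U,\ b\in P.
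\]
Let $x\mapsto\bar x$ be the conjugation of $\mf g$ with respect to $\mf u$, and put
$(x|x')=-\kappa(x,\bar x')$. Normalize the metric so that it equals $(\,\cdot\,|\,\cdot\,)$
on the tangent space $\Vp$ at the base point. For a $K$-invariant Kähler potential
$\Psi$ on $\Vp$, define $q:\Vp\to\Vm$ by
\[
 \partial_v\Psi(z)=-\kappa(v,q(z))\qquad(v\in\Vp).
\]
Two such potentials differ by a pluriharmonic function invariant under
$z\mapsto e^{it}z$. This function is constant by the mean value property, so $q$
does not depend on $\Psi$.

If $f_\loc(z)=p(z,q(z))$, with $p(z,y)$ holomorphic in $z$ and polynomial in $y$,
then $\iota_\sN f:=p$. Such a $p$ is unique. Indeed, $\bar\partial q$ is invertible,
so a relation $p(z,q(z))=0$ implies the same relation for all $y$-derivatives of $p$,
and induction on the degree gives $p=0$.

\begin{proposition}
For $f\in\sF^{\Vp}$ we have $f_\loc(z)=(Rf)(q(z))$. Hence $\iota_\sN f=Rf$.
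\end{proposition}

\begin{proof}
Given $z$, choose $u=\exp(z)\exp(y)\,l\in U$ with $y\in\Vm$ and $l\in L$. Then
$y=Q(u)$ by \eqref{eq:Q}, and $f_\loc(z)=\rho(l)f(u)=(Rf)(y)$ by \eqref{eq:cell}. It
remains to show that $q(z)=Q(u)$.

Let $n=\dim\Vm$, and let $\xi$ be a unit vector in the $P$-stable line
$\bigwedge^n\Vm\subseteq\bigwedge^n\mf g$. If $x\in\mf g$ has $\mf l$-component $x_0$,
then
\begin{equation}\label{eq:trace}
 2(x\xi|\xi)=2\Tr_{\Vm}\ad x_0
 =\Tr_{\Vm}\ad x_0-\Tr_{\Vp}\ad x_0=-\kappa(x,Z).
\end{equation}
The function $\Psi(z):=2\log\|\exp(z)\xi\|^2$ is $K$-invariant. It is a potential
for a $U$-invariant form on $X$, namely a multiple of the pull-back of the
Fubini--Study form under $gP\mapsto[g\xi]$. The vectors $z^j\xi$ are mutually
orthogonal, the adjoint of $z$ is $-\bar z$, and $\bar z\xi=0$. So the quadratic
term of $\Psi$ at $0$ is
\[
 2\|z\xi\|^2=2([z,\bar z]\xi|\xi)=-\kappa([z,\bar z],Z)=(z|z).
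\]
By $U$-invariance, $\Psi$ is a potential for our metric. Finally, $\Vp$ is abelian
and $\exp(z)\xi$ is a multiple of the unit vector $u\xi$, so \eqref{eq:trace} gives
\[
 \partial_v\Psi(z)=2(v\,u\xi|u\xi)=-\kappa(\Ad_u^{-1}v,Z)=-\kappa(v,Q(u)).
 \qedhere
\]
\end{proof}

\end{document}
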